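\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cs}{C$^*$-algebra}
\newcommand{\sh}{$^*$-homomorphism}

\begin{document}

\title{Rational traces, and a description of the initial objects for \Cs s of real rank zero}
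\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Elliott and R\o rdam showed that the Jiang-Su algebra and certain AF-algebras are \emph{initial objects}: they embed unitally into each unital \Cs{} of real rank zero without finite-dimensional representations. We give a necessary and sufficient condition, in terms of $KK$-theory, for an arbitrary unital \Cs{} to be an initial object. For a separable algebra satisfying the UCT, the condition is that the algebra be exact and have a separating set of amenable traces which are rational on $K_0$ and map $K_0$ onto a free abelian group in which the unit is primitive. Thus, for example, the \Cs{} of every countable, residually finite, amenable group is an initial object.

We also show that the hypothesis on the real rank of the target is sharp: there is a simple, unital, infinite-dimensional \Cs{} of real rank one that contains no unital copy of the Jiang-Su algebra.
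\end{abstract}

\section{Introduction}

Following Elliott and R\o rdam \cite{ER}, call a unital \Cs{} an \emph{initial object} if every unital \Cs{} of real rank zero without non-zero finite-dimensional representations contains a unital copy of it. Building on work of Perera and R\o rdam \cite{PR}, they proved that the algebra $P=\bigotimes_{n=1}^\infty(M_2\oplus M_3)$, some simple infinite-dimensional AF-algebras, the Jiang-Su algebra $\cZ$, and the GICAR-algebra are initial objects. Two questions arise when one asks how far this theorem can be extended.

\begin{question}\label{q1}
Which \Cs s are initial objects?
\end{question}

\begin{question}\label{q2}
Does $\cZ$ still embed if the target is allowed to have real rank one?
\end{question}

For AF-algebras, Question~\ref{q1} is \cite[Problem~5.4]{ER}, where the extension to algebras of real rank zero is also suggested. Two necessary conditions are given in \cite[Section~5]{ER}. Handelman \cite{Han} found further initial objects among AF-algebras, in the course of a study of dimension groups whose finite rank subgroups are discrete.

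We shall treat Question~\ref{q1} for all unital \Cs s. Let $\cQ$ be the universal UHF-algebra. Theorem~\ref{thm:main} says that $B$ is an initial object precisely when it has enough unital embeddings into $\cQ$ whose $KK$-classes factor through one class in $KK(B,c_0)$, which sends the unit to a primitive element. When $B$ is separable and satisfies the Universal Coefficient Theorem (UCT), this becomes an intrinsic condition:
\begin{quote}
\emph{$B$ is an initial object if and only if it is exact and has a separating set $S$ of amenable traces, rational on $K_0(B)$, such that the image of $K_0(B)$ in $\Q^S$ is a free abelian group having the constant function $1$ as a basis element.}
\end{quote}
No nuclearity, simplicity, or abundance of projections is assumed. All the examples of \cite{ER} are covered, and so are many algebras of a different nature, such as every separable, unital, exact, residually finite-dimensional \Cs{} that satisfies the UCT and has a character (Section~\ref{sec:examples}).

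The closest general embedding theorem is due to Schafhauser \cite{Sch}. It embeds separable exact UCT algebras with a faithful amenable trace into simple AF-algebras with \emph{divisible} $K_0$-group, and we use it to pass from traces to embeddings into $\cQ$. The group $K_0(P)$, however, is free. Our main task is therefore to remove the denominators. We do this in Section~\ref{sec:descent}, without the UCT, by means of quantitative versions of the stable existence and uniqueness theorems of Dadarlat and Eilers \cite{DE1,DE2} (see also Lin \cite{Lin}). The distance that we use there is a variant of Dadarlat's pseudometric on the Kasparov groups, which he applied to AF-embeddings of residually finite-dimensional algebras \cite{Dad}. In Section~\ref{sec:perturb} we perturb convex combinations of embeddings into $\cQ$ until their $KK$-class becomes integral; the model for this is the perturbation of moment sequences in \cite[Section~4]{ER}. For nuclear algebras satisfying the UCT, part of our argument could be replaced by the classification of embeddings in \cite{CGSTW}. The idea of letting a given embedding stand in for the UCT appears, with different methods, in \cite{Sch2}.

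Concerning Question~\ref{q2}, Dadarlat, Hirshberg, Toms, and Winter \cite{DHTW} constructed a simple, unital, infinite-dimensional AH-algebra with no unital copy of $\cZ$. On the other hand, Fu \cite{Fu} has recently embedded $\cZ$ unitally into every simple, unital, infinite-dimensional \Cs{} of stable rank one, and such algebras have real rank at most one. We shall show in Section~\ref{sec:rr1} that the answer to Question~\ref{q2} is nevertheless negative.

\section{Initial objects and rational traces}\label{sec:main}

We need two results of Elliott and R\o rdam. First, $P$ is an initial object \cite[Proposition~2.3]{ER}. Since $P$ is itself an admissible target, the initial objects are, up to isomorphism, the unital sub-\Cs s of $P$. Second, some simple, unital, infinite-dimensional AF-algebra is an initial object \cite[Corollary~3.5]{ER}.

By a \emph{trace} we mean a tracial state. The amenable traces on a unital \Cs{} form a weak$^*$-closed convex set, they restrict to amenable traces on unital subalgebras, and every trace on a nuclear \Cs{} is amenable; see \cite[Chapter~6]{BO}.

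\begin{definition}
Let $B$ be a unital \Cs. A trace $\tau$ on $B$ is \emph{rational} if $\tau_*(K_0(B))\subseteq\Q$. A set $S$ of traces is \emph{separating} if no non-zero positive element of $B$ is annihilated by every member of $S$. For a set $S$ of rational traces, $K_S(B)$ denotes the image of the homomorphism
\[
K_0(B)\to\Q^S,\qquad g\mapsto(\tau_*(g))_{\tau\in S}.
\]
\end{definition}

An element of a free abelian group is \emph{primitive} if it belongs to a basis or, equivalently, if it is not of the form $ng$ with $n\ge2$. Put $\Lambda=K_0(c_0)$, the free abelian group on generators $e_1,e_2,\dots$. For every separable \Cs{} $D$ we identify $KK(c_0,D)$ with $\Hom(\Lambda,K_0(D))$, as we may by \cite{RS}. Given $\kappa\in KK(B,c_0)$ and $f\colon\Lambda\to K_0(D)$, we write $f\kappa\in KK(B,D)$ for the Kasparov product.

\begin{theorem}\label{thm:main}
Consider the following conditions on a unital \Cs{} $B$.
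\begin{enumerate}
\item $B$ is an initial object.
\item $B$ is separable, and there is $\kappa\in KK(B,c_0)$ such that $\kappa_*[1]$ is primitive in $\Lambda$ and the set
\[
\{f\in\Hom(\Lambda,\Q): f\kappa=[\varphi]\text{ for some unital embedding }\varphi\colon B\to\cQ\}
\]
separates the points of $\Lambda$.
\item $B$ is separable and exact, and it has a separating set $S$ of rational amenable traces such that $K_S(B)$ is a free abelian group in which $1$ is primitive.
\end{enumerate}
Conditions \textup{(i)} and \textup{(ii)} are equivalent, and they imply \textup{(iii)}. If $B$ satisfies the UCT, then all three are equivalent.
\end{theorem}

The implication (ii) $\Rightarrow$ (i) is proved at the end of Section~\ref{sec:perturb}. We deal with the other implications now.

\begin{proposition}\label{prop:necessary}
In Theorem~\ref{thm:main}, \textup{(i)} implies \textup{(ii)}, and \textup{(ii)} implies \textup{(iii)}.
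\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii). Condition (ii) passes to unital subalgebras, so we may assume that $B=P$. The class of the unit in $K_0(M_2\oplus M_3)=\Z^2$ is $u=(2,3)$, and $u$ and $(1,1)$ form a basis. Hence $K_0(P)$ is free, with a basis consisting of the infinite tensor products of these two vectors in which almost all factors are $u$. One of the basis elements is $[1]$. Since $P$ is an AF-algebra, there is a $KK$-equivalence $\kappa\in KK(P,c_0)$ by \cite{RS}, and $\kappa_*[1]$ is primitive.

The unital embeddings of $M_2\oplus M_3$ into $M_5$ and $M_7$ induce the linearly independent states $(a,b)\mapsto(a+b)/5$ and $(a,b)\mapsto(2a+b)/7$ on $\Z^2$. Infinite tensor products of these embeddings therefore give unital embeddings $\varphi\colon P\to\cQ$ for which the maps $\varphi_*$ separate the points of $K_0(P)$. Finally, $[\varphi]=f\kappa$ with $f=\varphi_*\kappa_*^{-1}$.

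(ii) $\Rightarrow$ (iii). As $B$ embeds into $\cQ$, it is exact. Let $S$ consist of the traces obtained by composing the embeddings in (ii) with the trace of $\cQ$. These traces are faithful, amenable, and rational. The states they induce on $K_0(B)$ are the maps $f\kappa_*$, whose common kernel is $\ker\kappa_*$. Thus $K_S(B)$ is isomorphic to the subgroup $\kappa_*(K_0(B))$ of $\Lambda$, with $1$ corresponding to $\kappa_*[1]$.
\end{proof}

\begin{lemma}\label{lm:faithful}
Let $S$ be a separating set of rational traces on a separable unital \Cs{} $B$. Then the closed convex hull of $S$ contains a faithful rational trace.
\end{lemma}

\begin{proof}
Choose a weak$^*$-dense sequence $\tau_1,\tau_2,\dots$ in $S$, with repetitions allowed. It is again separating. Enumerate $K_0(B)$ as $g_1=[1],g_2,\dots$. Choose $m_1<m_2<\cdots$ so that the rational span of the vectors $(\tau_{j*}(g_1),\dots,\tau_{j*}(g_l))$, $j\in\N$, is spanned by those with $j\le m_l$.

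We construct traces $\sigma_l=\sum_{j\le m_l}t_{l,j}\tau_j$ with rational coefficients $t_{l,j}>0$, starting with any such $\sigma_1$. By the choice of $m_l$, there is a rational combination $\sum_{j\le m_{l+1}}w_j\tau_j$ that vanishes on $g_1,\dots,g_l$ and has $w_j=1$ for $j>m_l$. Add a small positive rational multiple of it to $\sigma_l$. This gives a trace $\sigma_{l+1}$ that agrees with $\sigma_l$ on $g_1,\dots,g_l$ and has $t_{l+1,j}\ge(1-2^{-l})t_{l,j}$ for $j\le m_l$. Any cluster point of $(\sigma_l)$ is rational, and it is faithful because it dominates a positive multiple of each $\tau_j$.
\end{proof}

We shall use the following case of the existence part of \cite[Theorem~D]{Sch}.

\begin{theorem}[Schafhauser]\label{thm:Sch}
Let $B$ be a separable, unital, exact \Cs{} satisfying the UCT, and let $\tau$ be a faithful, amenable, rational trace on $B$. Then there is a unital trace-preserving embedding of $(B,\tau)$ into $\cQ$.
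\end{theorem}

\begin{proposition}\label{prop:UCT}
If $B$ satisfies the UCT, then \textup{(iii)} implies \textup{(ii)} in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $\tau_0$ be given by Lemma~\ref{lm:faithful}. Replacing $S$ by the set consisting of $\tau_0$ and the traces $(\tau_0+\tau)/2$, $\tau\in S$, does not change the kernel of $K_0(B)\to\Q^S$. We may therefore assume that all traces in $S$ are faithful.

Identify the countable free group $K_S(B)$ with a direct summand of $\Lambda$, and use the UCT to lift the resulting map $K_0(B)\to\Lambda$ to $\kappa\in KK(B,c_0)$. Then $\kappa_*[1]$ is primitive. Consider those $f\colon\Lambda\to\Q$ for which $f\kappa_*=\tau_*$ for some $\tau\in S$. They separate the points of $K_S(B)$ and can be prescribed freely on a complementary summand, so they separate the points of $\Lambda$. For each of them, Theorem~\ref{thm:Sch} gives a unital embedding $\varphi\colon B\to\cQ$ with $\varphi_*=f\kappa_*$. By the UCT, $KK(B,\cQ)=\Hom(K_0(B),\Q)$, and so $[\varphi]=f\kappa$.
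\end{proof}

\section{Approximate representations, \texorpdfstring{$KK$}{KK}-classes, and the removal of denominators}\label{sec:descent}

We shall show in this section that if $D$ is a simple unital AF-algebra, then an embedding into $D\otimes\cQ$ whose $KK$-class comes from $D$ can be traded for an embedding into $D\otimes P$.

Fix a separable unital \Cs{} $B$ and a compact subset $\Omega$ of its unit ball that contains $1$ and has dense linear span. For a bounded linear map $\psi$ on $B$ put $|\psi|=\sup_{b\in\Omega}\|\psi(b)\|$. For a uniformly bounded sequence, $|\psi_n|\to0$ if and only if $\|\psi_n(b)\|\to0$ for all $b\in B$.

Let $D$ be a unital AF-algebra. A \emph{map over $D$} is a completely positive contraction $\psi\colon B\to\cL(X)$, where $X$ is a countably generated Hilbert $D$-module. It is a \emph{representation} if it is multiplicative; it need not be unital. It has \emph{size $k$} if it is unital and $X=D^k$, so that $\cL(X)=M_k(D)$. We write $m\psi$ and $\psi^\infty$ for the direct sums of $m$ and of countably many copies of $\psi$, and $0_k$ for the zero map on $D^k$. Put
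\[
d(\psi,\psi')=\inf_u|u\psi u^*-\psi'|,
\]
where $u$ runs over the unitaries between the two modules. If $\psi$ and $\psi'$ act on the same module $X$, put
\[
\nu(\psi,\psi')=\inf_{\eta,u}|u(\psi\oplus\eta)u^*-\psi'\oplus\eta|,
\]
where $\eta\colon B\to\cL(Y)$ runs over the representations over $D$, and $u$ over the unitaries in $1+\cK(X\oplus Y)$. Both $d$ and $\nu$ are symmetric and satisfy the triangle inequality. The value of $\nu$ is unchanged if both arguments are conjugated by one unitary, or if one representation is added to both. Errors do not accumulate under direct sums:
\begin{equation}\label{eq:max}
d(\psi_1\oplus\psi_2,\psi_1'\oplus\psi_2')\le\max\{d(\psi_1,\psi_1'),d(\psi_2,\psi_2')\},
\end{equation}
and likewise for $\nu$.

Let $\pi$ be a faithful unital representation of $B$, of infinite multiplicity, on a separable Hilbert space $H$, and let $\pi_D=\pi\otimes1$ act on $H_D=H\otimes D$. Every element of $KK(B,D)$ is the class $[\sigma,\sigma']$ of a \emph{Cuntz pair}, that is, of two representations on one module $X$ whose difference takes values in $\cK(X)$. Conjugating $\sigma$ by a unitary in $1+\cK(X)$ does not change the class. We use two known theorems, transferred from $H_D$ to general modules by Kasparov's stabilisation theorem.
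\begin{itemize}
\item[(K)] Every unital representation $\sigma$ over $D$ satisfies $d(\sigma\oplus\pi_D,\pi_D)=0$. This is Kasparov's absorption theorem \cite[Theorem~6]{Kas}, which applies because $D$ is nuclear.
\item[(DE)] If a Cuntz pair satisfies $[\sigma,\sigma']=0$, then $\nu(\sigma,\sigma')=0$. This is contained in the stable uniqueness theorem of Dadarlat and Eilers \cite[Section~3]{DE1}.
\end{itemize}
By (K) and stabilisation, one may always take $\eta=\pi_D\oplus0$, acting on $H_D\oplus H_D$, in the definition of $\nu$.

\begin{definition}
For a map $\psi$ of size $k$ over $D$ and $\alpha=[\sigma,\sigma']\in KK(B,D)$, put
\[
\delta(\psi,\alpha)=\nu(\psi\oplus\sigma',\,0_k\oplus\sigma).
\]
We allow $k=0$, and then write $\delta(\alpha)$. A map $\gamma$ of size $r\ge1$ is \emph{$\ep$-absorbing} if $d(\gamma^\infty,\pi_D)<\ep$.
\end{definition}

By (K), the last notion does not depend on the choice of $\pi$.

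\begin{lemma}\label{lm:delta}
The number $\delta(\psi,\alpha)$ does not depend on the Cuntz pair representing $\alpha$. Moreover:
\begin{enumerate}
\item $\delta(\psi\oplus\psi',\alpha+\alpha')\le\max\{\delta(\psi,\alpha),\delta(\psi',\alpha')\}$.
\item $\delta(\varphi,[\varphi])=0$ for every unital \sh{} $\varphi\colon B\to M_k(D)$.
\item If $\psi$ and $\psi'$ have the same size, then
\[
\delta(\psi',\alpha)\le\delta(\psi,\alpha)+d(\psi,\psi'),\qquad
\nu(\psi,\psi')\le\delta(\psi,\alpha)+\delta(\psi',\alpha).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $[\sigma,\sigma']=[\rho,\rho']$, then $\nu(\sigma\oplus\rho',\sigma'\oplus\rho)=0$ by (DE). Hence
\begin{align*}
\nu(\psi\oplus\rho',0_k\oplus\rho)
&=\nu(\psi\oplus\sigma'\oplus\rho',\,0_k\oplus\sigma'\oplus\rho)\\
&=\nu(\psi\oplus\sigma'\oplus\rho',\,0_k\oplus\sigma\oplus\rho')
=\nu(\psi\oplus\sigma',0_k\oplus\sigma).
\end{align*}
Part (i) is \eqref{eq:max} for $\nu$. Every unitary on a finitely generated free module lies in $1+\cK$, so $\nu\le d$ for maps on such a module. This gives (ii), using the pair $(\varphi,0_k)$, and together with the triangle inequality it gives (iii).
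\end{proof}

The next two lemmas adapt arguments of \cite{DE2} to maps that are only approximately multiplicative.

\begin{lemma}\label{lm:unique}
Let $\psi$ and $\psi'$ have the same size, suppose that $\delta(\psi,\alpha)<\ep$ and $\delta(\psi',\alpha)<\ep$, and let $\gamma$ be $\ep$-absorbing. Then
\[
d(\psi\oplus m\gamma,\psi'\oplus m\gamma)<8\ep
\]
for all sufficiently large $m$.
\end{lemma}

\begin{proof}
The distance in question is at most $2$, so we may assume that $\ep<1/2$. Put $\Psi=\psi\oplus\pi_D$ and $\Psi'=\psi'\oplus\pi_D$. Since $\nu(\psi,\psi')<2\ep$, there is a unitary $u\in1+\cK$ with
\[
|u(\Psi\oplus0)-(\Psi'\oplus0)u|<2\ep.
\]
As $1\in\Omega$, the projection $p=\Psi(1)\oplus0$ satisfies $\|up-pu\|<2\ep$. For $x=pup$, both $x^*x$ and $xx^*$ therefore dominate $(1-4\ep^2)p$. So $v=x(x^*x)^{-1/2}$ is a unitary in $p+p\cK p$, and $\|v-x\|\le4\ep^2\le2\ep$. From $|x\Psi-\Psi'x|<2\ep$ we get $|v\Psi v^*-\Psi'|<6\ep$.

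Because $\gamma$ is $\ep$-absorbing, we obtain a unitary $w\in1+\cK$ with
\[
|w(\psi\oplus\gamma^\infty)w^*-\psi'\oplus\gamma^\infty|<8\ep.
\]
Now $w$ is the norm limit of unitaries $w_m\oplus1$, where $w_m$ acts on the module of $\psi\oplus m\gamma$. The lemma follows.
\end{proof}

\begin{lemma}\label{lm:exist}
Let $\alpha\in KK(B,D)$ satisfy $\alpha_*[1]=[1]$. Let $\gamma$ be an $\ep$-absorbing map of size $r$ with $\delta(\gamma,r\alpha)<\ep$. Then there is a map $\psi$ of some size $s\ge1$, with $s\equiv1\pmod r$, such that $\delta(\psi,s\alpha)<4\ep$.
\end{lemma}

\begin{proof}
We first choose a convenient Cuntz pair. Write $\alpha=[\sigma,\sigma']$. The pair of projections $(0_1\oplus\sigma(1),\,1_D\oplus\sigma'(1))$ has class zero in $KK(\C,D)$. Add $\pi_D\oplus0$ to both $\sigma$ and $\sigma'$, and call the resulting module $X$. By (DE) and (K) for the algebra $\C$, a unitary $u\in1+\cK(D\oplus X)$ conjugates the first projection to within distance less than $1$ of the second. Their difference is compact, so after modifying $u$ within $1+\cK$ we may assume that it conjugates the first onto the second. Restrict the pair $(u(0_1\oplus\sigma)u^*,\,0_1\oplus\sigma')$ to $D\oplus\sigma'(1)X$, on whose complement both representations vanish. After renaming, we have
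\[
\alpha=[\sigma,\,0_1\oplus\theta],
\]
where $\sigma$ and $\theta$ are unital and $\theta$ contains $\pi_D$ as a summand. By (K), we may assume that $\theta$ acts on $(D^r)^\infty$ and that $|\theta-\gamma^\infty|<\ep$.

Let $p_m$ be the projection onto $D\oplus(D^r)^m$. The map $\psi=p_m\sigma p_m$ has size $s=1+mr$. Write $\sigma=(0_1\oplus\gamma^\infty)+R+K$, where $R=0_1\oplus(\theta-\gamma^\infty)$ and $K$ has compact values. Then
\[
\sigma-\psi\oplus\gamma^\infty=(R-p_mRp_m)+(K-p_mKp_m),
\]
so we can fix $m\ge1$ with $|\sigma-\psi\oplus\gamma^\infty|<2\ep$.

Write $mr\alpha=[\rho,\rho']$. By Lemma~\ref{lm:delta}, $\nu(m\gamma\oplus\rho',0_{mr}\oplus\rho)<\ep$. Consider the following five maps on one module:
\begin{gather*}
\psi\oplus(0_1\oplus\theta)\oplus\rho',\qquad
\psi\oplus(0_1\oplus m\gamma\oplus\gamma^\infty)\oplus\rho',\qquad
\psi\oplus(0_s\oplus\gamma^\infty)\oplus\rho,\\
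0_s\oplus(\psi\oplus\gamma^\infty)\oplus\rho,\qquad
0_s\oplus\sigma\oplus\rho.
\end{gather*}
The first two steps each have $\nu$-length less than $\ep$. The third has length zero, as it exchanges two copies of $D^s$. The fourth has length less than $2\ep$. The $\nu$-distance from the first map to the last is $\delta(\psi,s\alpha)$.
\end{proof}

\begin{lemma}\label{lm:absorbing}
Suppose that $D$ is simple. Let $\varphi\colon B\to C$ be a unital embedding into a separable \Cs, let $F\subseteq C$ be a unital finite-dimensional subalgebra, and let $\gamma\colon B\to F$ be unital and completely positive with $|\gamma-\varphi|<\ep$. Then $\lambda\circ\gamma$ is $\ep$-absorbing for every unital embedding $\lambda\colon F\to M_r(D)$.

In particular, a unital embedding $B\to D$ is $\ep$-absorbing for every $\ep>0$.
\end{lemma}

\begin{proof}
We may take $\pi=\Pi\circ\varphi$, where $\Pi$ is a faithful unital representation of $C$ of infinite multiplicity. If $p\in M_r(D)$ is a non-zero projection, then by simplicity $D$ is a summand of a finite multiple of $pD^r$, and so $(pD^r)^\infty\cong H_D$ by stabilisation. Thus every minimal projection of $F$ has range isomorphic to $H_D$ under both $\lambda^\infty$ and $\Pi|_F\otimes1$. These two representations of $F$ are therefore unitarily equivalent, whence $d((\lambda\circ\gamma)^\infty,\pi_D)\le|\gamma-\varphi|$.

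For the last assertion, take $C=D$ and compose the embedding with conditional expectations onto large finite-dimensional subalgebras.
\end{proof}

Let $\iota\colon D\to D\otimes\cQ$ denote the first factor embedding.

\begin{theorem}\label{thm:descent}
Let $B$ be a separable unital \Cs{} and $D$ a simple unital AF-algebra. Let $\varphi\colon B\to D\otimes\cQ$ be a unital embedding, and let $\alpha\in KK(B,D)$ satisfy $\alpha_*[1]=[1]$. If $[\varphi]=\iota_*\alpha$, or more generally if $\delta(\varphi,\iota_*\alpha)=0$, then $B$ embeds unitally into $D\otimes P$.
\end{theorem}

\begin{proof}
Write $D=\overline{\bigcup D_l}$, with $(D_l)$ an increasing sequence of unital finite-dimensional subalgebras, and $\cQ=\overline{\bigcup M_{l!}}$. Let $\varphi_l$ be the composition of $\varphi$ with a conditional expectation onto $D_l\otimes M_{l!}$. Then $|\varphi_l-\varphi|\to0$. Regard $\varphi_l$ as a map of size $l!$ over $D$, and let $\ep>0$. By Lemma~\ref{lm:absorbing}, $\varphi_l$ is $\ep$-absorbing for large $l$.

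We also have $\delta(\varphi_l,l!\,\alpha)<\ep$ for large $l$. Indeed, represent $\alpha$ by a Cuntz pair $(\sigma,\sigma')$, on a module $X$, to which $\pi_D\oplus0$ has been added. By hypothesis there is a unitary $u\in1+\cK(D\oplus X)\otimes\cQ$ with
\[
|u(\varphi\oplus(\sigma'\otimes1))u^*-0\oplus(\sigma\otimes1)|<\ep.
\]
For large $l$, this remains true with $\varphi$ replaced by $\varphi_l$ and $u$ by a unitary in $1+\cK(D\oplus X)\otimes M_{l!}$. All terms then lie in $\cL(D\oplus X)\otimes M_{l!}=\cL(D^{l!}\oplus X^{l!})$, where $\sigma\otimes1$ and $\sigma'\otimes1$ become $l!\,\sigma$ and $l!\,\sigma'$. This gives the assertion.

Put $\ep_n=2^{-n}$. Passing to a subsequence of $(\varphi_l)$, and applying Lemma~\ref{lm:exist} with $\ep=\ep_n/4$, we obtain $\ep_n$-absorbing maps $\gamma_n$ of size $r_n$ and maps $\psi_n$ of size $s_n$ such that $r_n$ divides $r_{n+1}$, $s_n\equiv1\pmod{r_n}$, and
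\[
\delta(\gamma_n,r_n\alpha)<\ep_n,\qquad
\delta(\psi_n,s_n\alpha)<\ep_n,\qquad
d\big(\gamma_{n+1},(r_{n+1}/r_n)\gamma_n\big)<\ep_n.
\]
Every integer $k\ge r_ns_n$ has a unique expression $k=as_n+cr_n$ with $0\le a<r_n$, and here $c\ge1$. Define
\[
\Theta_n(k)=a\psi_n\oplus c\gamma_n.
\]
This map has size $k$, and $\delta(\Theta_n(k),k\alpha)<\ep_n$. We claim that there is $L_n\ge\max\{r_ns_n,r_{n+1}s_{n+1}\}$ such that, for any number of integers $k_1,\dots,k_t\ge L_n$ with sum $k$,
\begin{align}
d\big(\Theta_n(k_1)\oplus\cdots\oplus\Theta_n(k_t),\,\Theta_n(k)\big)&<8\ep_n,\label{eq:add}\\
d\big(\Theta_n(k),\,\Theta_{n+1}(k)\big)&<9\ep_n.\label{eq:next}
\end{align}

To prove \eqref{eq:add}, apply Lemma~\ref{lm:unique} to $r_n\psi_n$ and $s_n\gamma_n$. It gives $m$ with
\[
d\big(r_n\psi_n\oplus m\gamma_n,\,(s_n+m)\gamma_n\big)<8\ep_n.
\]
Require $L_n\ge r_n(s_n+m)$. Then $\Theta_n(k_i)=a_i\psi_n\oplus c_i\gamma_n$ with $c_i\ge m$. Write $\sum a_i=qr_n+a$ with $0\le a<r_n$. Since $q<t$, the sum of the maps $\Theta_n(k_i)$ contains $q$ disjoint blocks $r_n\psi_n\oplus m\gamma_n$. Replacing each by $(s_n+m)\gamma_n$ produces $\Theta_n(k)$, so \eqref{eq:add} follows from \eqref{eq:max}.

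To prove \eqref{eq:next}, it suffices to treat each residue class modulo $r_{n+1}$ separately. Fix $k_0\ge\max\{r_ns_n,r_{n+1}s_{n+1}\}$. For $k=k_0+jr_{n+1}$ with $j\ge0$ we have
\[
\Theta_n(k)=\Theta_n(k_0)\oplus j(r_{n+1}/r_n)\gamma_n,\qquad
\Theta_{n+1}(k)=\Theta_{n+1}(k_0)\oplus j\gamma_{n+1}.
\]
Replacing $j\gamma_{n+1}$ by $j(r_{n+1}/r_n)\gamma_n$ costs less than $\ep_n$. Lemma~\ref{lm:unique} now gives \eqref{eq:next} for large $j$, and the claim is proved.

Write $P=\overline{\bigcup F_n}$, where $(F_n)$ is an increasing sequence of unital finite-dimensional subalgebras and every simple summand $M_k$ of $F_n$ has $k\ge L_n$. Let $\Phi_n\colon B\to D\otimes F_n$ be given by $\Theta_n(k)$ in each summand $D\otimes M_k$. In a summand $D\otimes M_k$ of $D\otimes F_{n+1}$, the map $\Phi_n$ is unitarily equivalent to a direct sum as in \eqref{eq:add}. Hence a unitary conjugate of $\Phi_{n+1}$ is within $17\ep_n$ of $\Phi_n$. After successive conjugations, $(\Phi_n)$ converges pointwise to a unital completely positive map $\Phi\colon B\to D\otimes P$.

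By the definition of $\delta$, each component of $\Phi_n$ is a direct summand of a map within $\ep_n$ of a representation. So $\Phi$ is multiplicative. Each component also contains $\gamma_n$, and $\|\gamma_n(b)\|\to\|b\|$ for all $b\in B$. So $\Phi$ is injective.
\end{proof}

\section{Perturbation of rational embeddings}\label{sec:perturb}

We now produce the data required by Theorem~\ref{thm:descent}. Let $\Lambda_n$ be the subgroup of $\Lambda$ generated by $e_1,\dots,e_n$.

\begin{lemma}\label{lm:tail}
Let $\kappa\in KK(B,c_0)$ and $\ep>0$. For all sufficiently large $n$, we have $\delta(g\kappa)<\ep$ whenever $D$ is a unital AF-algebra and $g\colon\Lambda\to K_0(D)$ vanishes on $\Lambda_n$.
\end{lemma}

\begin{proof}
A Cuntz pair on $H\otimes c_0$ representing $\kappa$ is a sequence of Cuntz pairs $(\sigma_i,\sigma_i')$ on $H$ with $|\sigma_i-\sigma_i'|\to0$. For $i>n$ write $g(e_i)=[p_i]-[q_i]$, where $p_i$ and $q_i$ are projections in matrix algebras over $D$. Then $g\kappa$ is represented by the pair
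\[
\bigoplus_{i>n}\big((\sigma_i\otimes p_i)\oplus(\sigma_i'\otimes q_i)\big),\qquad
\bigoplus_{i>n}\big((\sigma_i'\otimes p_i)\oplus(\sigma_i\otimes q_i)\big).
\]
Hence $\delta(g\kappa)\le\sup_{i>n}|\sigma_i-\sigma_i'|$.
\end{proof}

\begin{proposition}\label{prop:perturb}
Suppose that $B$ satisfies condition \textup{(ii)} of Theorem~\ref{thm:main}, and let $D$ be a simple, unital, infinite-dimensional AF-algebra. Then there are a unital embedding $\varphi\colon B\to D\otimes\cQ$ and $\alpha\in KK(B,D)$ with $\alpha_*[1]=[1]$ and $\delta(\varphi,\iota_*\alpha)=0$.
\end{proposition}

\begin{proof}
Composing $\kappa$ with an automorphism of $\Lambda$, we may assume that $\kappa_*[1]=e_1$. Choose a sequence $f_1,f_2,\dots$ in $\Hom(\Lambda,\Q)$ that separates points, together with unital embeddings $\varphi_j\colon B\to\cQ$ such that $[\varphi_j]=f_j\kappa$. Note that $f_j(e_1)=1$.

Put $G=K_0(D)$ and $V=G\otimes\Q=K_0(D\otimes\cQ)$. Give $V$ the seminorm of uniform convergence on the traces of $D$. Since $G$ is a simple non-cyclic dimension group, $G$ is dense in $V$, and the non-zero positive elements of $V$ are those that are strictly positive on all traces; see \cite[Chapter~14]{Goo}. In particular, $\{x\in V:x>0\}$ is open.

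We shall work in $C=(D\otimes\cQ)\otimes\cQ$, which is identified with $D\otimes\cQ$ by an isomorphism $\cQ\otimes\cQ\cong\cQ$. Thus $K_0(C)=V$. Let $x=(x_1,\dots,x_m)$ be a tuple of positive elements of $V$ with sum $[1]$. Choose projections $p_j\in D\otimes\cQ$ with sum $1$ and $[p_j]=x_j$, and put
\[
\Phi_x=\sum_jp_j\otimes\varphi_j\colon B\to C,\qquad
h_x=\sum_jf_j(\,\cdot\,)\,x_j\colon\Lambda\to V.
\]
Then $\Phi_x$ is a unital embedding, determined by $x$ up to unitary equivalence, and $[\Phi_x]=h_x\kappa$.

Put $\ep_l=2^{2-l}$ for $l\ge0$. Choose $1=n_0<n_1<\cdots$ such that the conclusion of Lemma~\ref{lm:tail} holds for $\ep_l$ and $n_l$. (For $l=0$ it holds because $\delta\le2$.) Choose $1=m_0<m_1<\cdots$ such that the restrictions of $f_1,\dots,f_{m_l}$ span $\Hom(\Lambda_{n_l},\Q)$. We shall construct tuples $x^{(l)}\in V^{m_l}$, with entries $>0$ and sum $[1]$, such that $h_l=h_{x^{(l)}}$ and $\Phi_l=\Phi_{x^{(l)}}$ satisfy
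\begin{equation}\label{eq:induction}
h_l(\Lambda_{n_l})\subseteq G,\qquad
h_{l+1}=h_l\ \text{ on }\Lambda_{n_l},\qquad
d(\Phi_l,\Phi_{l+1})<8\ep_l.
\end{equation}

Start with $x^{(0)}=[1]$. Suppose that $x^{(l)}$ has been found, put $m=m_{l+1}$, and extend $x^{(l)}$ by zeros to an $m$-tuple. Let
\[
W=\Big\{w\in\Q^m:\sum_jw_jf_j=0\text{ on }\Lambda_{n_l}\Big\}.
\]
By the choice of $m_l$, some vector of $W$ has its last $m-m_l$ entries strictly positive. By adding large multiples of it to the members of a basis, we see that $W$ is spanned by integer vectors $w^1,\dots,w^t$, each having its last $m-m_l$ entries strictly positive. Put $g_i=\sum_jw^i_jf_j$.

Write $w^i=a^i-c^i$, where $a^i$ and $c^i$ are the positive and negative parts. Then $c^i$ is supported in the first $m_l$ entries. The \sh s
\[
\rho_i^+=\bigoplus_ja^i_j\varphi_j,\qquad\rho_i^-=\bigoplus_jc^i_j\varphi_j
\]
over $\cQ$ have the same size, because $g_i(e_1)=0$. Moreover $[\rho_i^+]=[\rho_i^-]+g_i\kappa$, so Lemma~\ref{lm:delta} gives
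\[
\delta(\rho_i^+,[\rho_i^+])=0,\qquad\delta(\rho_i^-,[\rho_i^+])\le\delta(g_i\kappa)<\ep_l.
\]
By Lemma~\ref{lm:absorbing} we may apply Lemma~\ref{lm:unique} with $\gamma=\varphi_1$. Thus, after adding the same large integer to the first entries of $a^i$ and $c^i$, we have
\begin{equation}\label{eq:move}
d(\rho_i^+,\rho_i^-)<8\ep_l.
\end{equation}
Let $s_i$ be the common size of these two maps.

Let $U$ be the set of $z\in V^t$ such that every $z_i$, and each of the first $m_l$ entries of $y=x^{(l)}-\sum_ic^iz_i$, is $>0$. The remaining entries of $y$ are zero. The set $U$ is open, and it contains the tuple with all entries $[1]/N$ when $N$ is large. For $z\in U$ put
\[
x(z)=x^{(l)}+\sum_iw^iz_i=y+\sum_ia^iz_i.
\]
All $m$ entries of $x(z)$ are $>0$, and their sum is $[1]$. Embed $\C^{m_l}\oplus M_{s_1}\oplus\cdots\oplus M_{s_t}$ unitally into $D\otimes\cQ$ so that the minimal projections have classes $y_1,\dots,y_{m_l},z_1,\dots,z_t$, and tensor with $\cQ$. Up to unitary equivalence, $\Phi_l$ and $\Phi_{x(z)}$ are the compositions of this embedding with
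\[
(\varphi_1,\dots,\varphi_{m_l},\rho_1^-,\dots,\rho_t^-)\quad\text{and}\quad
(\varphi_1,\dots,\varphi_{m_l},\rho_1^+,\dots,\rho_t^+),
\]
respectively. So $d(\Phi_l,\Phi_{x(z)})<8\ep_l$ by \eqref{eq:move}. Also,
\[
h_{x(z)}=h_l+\sum_ig_i(\,\cdot\,)\,z_i,
\]
and this agrees with $h_l$ on $\Lambda_{n_l}$.

It remains to choose $z$. By the choice of $m$, the restrictions of the $g_i$ to $\Lambda_{n_{l+1}}$ span the rational functionals that vanish on $\Lambda_{n_l}$. Hence the matrix $(g_i(e_k))$, with rows indexed by $n_l<k\le n_{l+1}$, has a rational right inverse. It follows that the affine map
\[
V^t\to V^{n_{l+1}-n_l},\qquad z\mapsto\Big(h_l(e_k)+\sum_ig_i(e_k)z_i\Big)_k,
\]
is open. Since $G$ is dense in $V$, some $z\in U$ is mapped into $G^{n_{l+1}-n_l}$. Setting $x^{(l+1)}=x(z)$ completes the induction.

By \eqref{eq:induction}, suitable unitary conjugates of the $\Phi_l$ converge pointwise to a unital embedding $\varphi\colon B\to C$, and there is $h\colon\Lambda\to G$ that agrees with $h_l$ on $\Lambda_{n_l}$ for all $l$. Put $\alpha=h\kappa\in KK(B,D)$. Then $\alpha_*[1]=h(e_1)=[1]$ and $\iota_*\alpha=[\Phi_l]+(h-h_l)\kappa$. By Lemma~\ref{lm:delta} and the choice of $n_l$,
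\[
\delta(\varphi,\iota_*\alpha)\le d(\varphi,\Phi_l)+\delta((h-h_l)\kappa)\le d(\varphi,\Phi_l)+\ep_l,
\]
and the right-hand side tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Propositions~\ref{prop:necessary} and \ref{prop:UCT}, only (ii) $\Rightarrow$ (i) remains. Let $D$ be a simple, infinite-dimensional, unital AF-subalgebra of $P$. By Proposition~\ref{prop:perturb} and Theorem~\ref{thm:descent}, $B$ embeds unitally into $D\otimes P\subseteq P\otimes P\cong P$.
\end{proof}

\section{Examples of initial objects}\label{sec:examples}

For nuclear algebras of real rank zero, the criterion involves only $K_0$. The following corollary includes the case asked for in \cite[Problem~5.4]{ER}.

\begin{corollary}
Let $B$ be a separable, unital, nuclear \Cs{} of real rank zero satisfying the UCT. Then $B$ is an initial object if and only if there is a set $S$ of rational-valued states on $K_0(B)$ such that
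\begin{enumerate}
\item no non-zero projection of $B$ has its class annihilated by all of $S$, and
\item the image of $K_0(B)$ in $\Q^S$ is a free abelian group in which $1$ is primitive.
\end{enumerate}
\end{corollary}

\begin{proof}
Every state on $K_0(B)$ comes from a trace \cite{BR,Haa}, and every trace is amenable. The elements $b$ with $\tau(b^*b)=0$ for all $\tau$ in a given set of traces form a closed ideal. By real rank zero, this ideal is zero exactly when it contains no non-zero projection. Now apply Theorem~\ref{thm:main}.
\end{proof}

For instance, the $K_0$-group of the GICAR-algebra is $\Z[t]$, and one can take $S$ to be the evaluations at the rational points of $(0,1)$. This recovers \cite[Theorem~4.1]{ER}.

\begin{corollary}\label{cor:examples}
Let $B$ be a separable, unital, exact \Cs{} satisfying the UCT.
\begin{enumerate}
\item If $B$ is residually finite-dimensional, and the dimensions of its unital finite-dimensional representations have greatest common divisor $1$, then $B$ is an initial object.
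\item If $B$ has a faithful amenable trace that is integer-valued on $K_0(B)$, then $B$ is an initial object. The converse holds when $B$ has a unique trace.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Choose a separating sequence of unital representations whose dimensions $k_1,k_2,\dots$ are finite and have greatest common divisor $1$. Let $S$ be the set of their normalised traces. Then $K_S(B)$ is isomorphic to a countable subgroup of $\prod_jk_j^{-1}\Z\cong\Z^\N$, so it is free by Specker's theorem \cite{Spe}. If $1=ng$ in $K_S(B)$, then $n$ divides every $k_j$. Hence $1$ is primitive.

(ii) Take $S$ to be a single trace. The only free subgroup of $\Q$ that contains $1$ as a primitive element is $\Z$.
\end{proof}

For nuclear $B$, part (ii) can also be obtained by using \cite{CGSTW} to embed $B$ into $\cZ$. The algebras in part (i) were known to embed into some AF-algebra \cite{Dad}, and those in the next corollary into $\cQ$ \cite[Theorem~B]{Sch}.

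\begin{corollary}
If $\Gamma$ is a countable, residually finite, amenable group, then $C^*(\Gamma)$ is an initial object.
\end{corollary}

\begin{proof}
The algebra is nuclear, has a character, and satisfies the UCT by \cite{Tu}. It is residually finite-dimensional, because its canonical trace is faithful and is a limit of the traces of the regular representations of finite quotients of $\Gamma$. Apply Corollary~\ref{cor:examples}~(i).
\end{proof}

Theorem~\ref{thm:descent} also applies to individual targets, such as the CAR-algebra.

\begin{corollary}
Let $D$ be a UHF-algebra of infinite type, and regard $K_0(D)$ as a subgroup of $\Q$. A separable unital \Cs{} $B$ satisfying the UCT embeds unitally into $D$ if and only if it is exact and has a faithful amenable trace $\tau$ with $\tau_*(K_0(B))\subseteq K_0(D)$.
\end{corollary}

\begin{proof}
Necessity is clear. Conversely, Theorem~\ref{thm:Sch} gives a unital trace-preserving embedding $\varphi\colon B\to\cQ\cong D\otimes\cQ$. By the UCT, $\tau_*$ lifts to $\alpha\in KK(B,D)$, and $[\varphi]=\iota_*\alpha$. Hence $B$ embeds unitally into $D\otimes P$, and so into $D\otimes D\cong D$.
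\end{proof}

\section{Targets of real rank one}\label{sec:rr1}

In this last section we answer Question~\ref{q2}.

\begin{theorem}\label{thm:rr1}
There is a simple, unital, separable, infinite-dimensional AH-algebra $A$ of real rank one such that $C^*(1,x)$ has a character for every $x\in A$. In particular, neither $\cZ$ nor $M_2\oplus M_3$ embeds unitally into $A$.
\end{theorem}

The inductive system, and the use of Euler classes, are due to Villadsen \cite{Vil}. Systems of this kind were used in \cite{DHTW} to exclude $\cZ$, and by Elliott, Li, and Niu \cite{ELN} to find a simple separable \Cs{} that is not singly generated. What we need is that the obstruction is already present when the dimension of the base is less than twice the rank of the bundle. Recall from \cite{BP} that a unital \Cs{} has real rank at most one if the pairs $(a,b)$ of self-adjoint elements with $a^2+b^2$ invertible are dense among all self-adjoint pairs.

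\begin{lemma}\label{lm:bundle}
Let $X=\prod_{j=1}^n\C\mathrm P^{r_j}$, where every $r_j\ge2$. Let $\zeta_j$ be the pull-back of the tautological line bundle over the $j$th factor, let $\vartheta$ be the trivial line bundle, and put $\xi=\vartheta\oplus r_1\zeta_1\oplus\cdots\oplus r_n\zeta_n$. Let $A_\xi$ be the \Cs{} of endomorphisms of $\xi$.
\begin{enumerate}
\item Any two elements of $A_\xi$ have a common eigenvector in some fibre of $\xi$.
\item $A_\xi$ has real rank at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=1+\sum r_j$ be the rank of $\xi$, so that $X$ has real dimension $2k-2$.

(i) Let $Y$ be the bundle of lines in $\xi$, with tautological line bundle $L$, and let $T=\Hom(L,\xi/L)$, a bundle of rank $k-1$ over $Y$. An element of $A_\xi$ defines a section of $T$ that vanishes exactly at its eigenlines. It therefore suffices to show that the Euler class $e(T\oplus T)=c_{k-1}(T)^2$ is non-zero.

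Put $t=c_1(L^*)$, $x_j=c_1(\zeta_j)$, and $g(t)=\prod_j(t+x_j)^{r_j}$. By the projective bundle formula,
\[
H^*(Y)=H^*(X)[t]/(tg(t)),
\]
and this is a free $H^*(X)$-module on $1,t,\dots,t^{k-1}$. Since $T\oplus\vartheta\cong L^*\otimes\xi$, we have
\[
c_{k-1}(T)=(tg(t))'=g(t)+tg'(t).
\]
The polynomial $g$ divides $(g')^2$, because every $r_j\ge2$. Hence, in $H^*(Y)$,
\[
c_{k-1}(T)^2=g(t)^2=g(0)g(t).
\]
The coefficient of $t^{k-1}$ on the right is $g(0)=\prod_jx_j^{r_j}$, which generates the top cohomology group of $X$.

(ii) Let $E\to X$ be the real vector bundle, of rank $2k^2$, of pairs of self-adjoint operators on the fibres of $\xi$. The pairs with a common kernel vector form the image of a smooth map $Z\to E$, where $Z$ is the vector bundle over $Y$ of pairs vanishing on $L$. We have
\[
\dim E-\dim Z=2k^2-(2k-2)-2(k-1)^2=2k.
\]
Let $s$ be a smooth section of $E$, and choose smooth sections $s_1,\dots,s_N$ spanning every fibre. The map $X\times\R^N\to E$ given by $(x,c)\mapsto s(x)+\sum c_is_i(x)$ is a submersion. Its fibre product with $Z$ is therefore a manifold of dimension $\dim X+N-2k=N-2$, whose image in $\R^N$ has measure zero. For $c$ outside this image, the section $(a,b)=s+\sum c_is_i$ has no common kernel vector in any fibre, and so $a^2+b^2$ is invertible. As $c$ can be taken arbitrarily small and smooth sections are dense, (ii) follows.
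\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rr1}]
We define pairs $(X_n,\xi_n)$ as in Lemma~\ref{lm:bundle}, starting with $r_1=2$. Given $(X_n,\xi_n)$, choose a finite set $Y_n\subseteq X_n$ whose projection to $X_i$ is $1/n$-dense, in a fixed metric, for each $i\le n$. Let $r_{n+1}$ be the cardinality of $Y_n$ times the rank of $\xi_n$. Suppressing pull-backs, we then have
\[
\xi_{n+1}\cong\xi_n\oplus\bigoplus_{y\in Y_n}(\xi_n)_y\otimes\zeta_{n+1},
\]
and $a\mapsto a\oplus\bigoplus_ya(y)\otimes1$ is a unital embedding $A_{\xi_n}\to A_{\xi_{n+1}}$. Let $A$ be the inductive limit. Each non-zero element of $A_{\xi_n}$ is non-zero in every fibre at some later stage, so $A$ is simple. By Lemma~\ref{lm:bundle}~(ii), it has real rank at most one.

Let $x=a+ib\in A$, with $a$ and $b$ self-adjoint, and choose self-adjoint $a_n,b_n\in A_{\xi_n}$ converging to $a$ and $b$. A common unit eigenvector of $a_n$ and $b_n$ defines a state on $A_{\xi_n}$; extend it to a state $\omega_n$ on $A$. Then $\omega_n(a_n^2)=\omega_n(a_n)^2$, and similarly for $b_n$. A weak$^*$ cluster point of $(\omega_n)$ therefore has $a$ and $b$ in its multiplicative domain, and it restricts to a character of $C^*(1,x)$.

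The algebras $M_2\oplus M_3$ and $\cZ$ have no characters and are singly generated (for $\cZ$, see \cite{TW}). So neither embeds unitally into $A$. Since they are initial objects, $A$ does not have real rank zero.
\end{proof}

We close with the two points that our results leave open.

\begin{problem}
Does (iii) imply (i) in Theorem~\ref{thm:main} without the UCT?
\end{problem}

A positive answer would show that every separable unital nuclear \Cs{} with a faithful trace that is integer-valued on $K_0$ is quasidiagonal. We do not know how to prove even this without the UCT.

\begin{problem}
Is there a unital \Cs{} without characters that embeds unitally into every simple, unital, infinite-dimensional \Cs{} of real rank at most one?
\end{problem}

By Theorem~\ref{thm:rr1}, such an algebra cannot be singly generated.

\end{document}
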